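\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate polynomials of arbitrary degree and height]{An asymptotic formula for the number of degenerate polynomials of arbitrary degree and height}
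\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer polynomial is degenerate if two of its distinct roots differ by a factor which is a root of unity. We prove an asymptotic formula for the number of degenerate polynomials, monic or not, of degree $n$ and height at most $H$. It holds uniformly in the whole range $n\ge4$, $H\ge1$, and for $n\ge5$ its error term is sharp in both variables. For fixed $n$, it proves the existence of two limits predicted by Dubickas and Sha. As $n\to\infty$, it shows that the proportion of degenerate polynomials is asymptotic to $3(2+\sqrt3)/(\pi nH(H+1))$, however $H$ varies.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is called \emph{degenerate} if $\al/\al'$ is a root of unity for some distinct roots $\al,\al'$ of it. The notion comes from linear recurrence sequences: by the Skolem--Mahler--Lech theorem, a non-zero sequence can vanish infinitely often only if its characteristic polynomial is degenerate. It is therefore natural to ask how likely a recurrence with random integer coefficients is to be degenerate.

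The \emph{height} $H(f)$ of a polynomial $f$ is the maximum of the moduli of its coefficients. For positive integers $n$ and $H$, let $D_n^*(H)$ be the number of degenerate $f\in\Z[X]$ of degree $n$ with $H(f)\le H$, and let $D_n(H)$ be the number of monic ones. Dubickas and Sha \cite{DS} proved that
\begin{equation}\label{old}
D_n(H)\asymp_n H^{n-2},\qquad D_n^*(H)\asymp_n H^{n-1}\qquad(n\ge4).
\end{equation}
They found asymptotic formulas for $n=2,3$. For $n\ge4$, they predicted in \cite[Section 6]{DS} that $D_n(H)/H^{n-2}$ and $D_n^*(H)/H^{n-1}$ converge as $H\to\infty$. We prove this, and we also remove the assumption that the degree is fixed. \emph{The constants implied by $O$, $\ll$ and $\asymp$ are absolute}, unless a dependence is indicated.

Identify $\R^m$ with the space of real polynomials of degree less than $m$. For $g\in\Z[X]$ of degree $d<N$, put
$$
v_N(g)=\vol\{x\in\R^{N-d}: H(gx)\le1/2\}.
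$$
The degenerate quadratics are the polynomials
\begin{equation}\label{quad}
aX^2+bX+c,\qquad ac\ne0,\quad b^2\in\{0,ac,2ac,3ac\}.
\end{equation}
For $n\ge5$, define
$$
\kappa_n=\sum_{g\ \mathrm{monic}}v_n(g),\qquad
\kappa_n^*=\sum_{g\ \mathrm{primitive},\ a>0}v_{n+1}(g),
$$
where $g$ runs over the integer polynomials \eqref{quad}. For $n=4$, add $1$ to each of these convergent series; this accounts for the even quartics.

Here is our main result.

\begin{theorem}\label{main}
For integers $n\ge4$ and $H\ge1$, write
\begin{align*}
D_n(H)&=\kappa_n\frac{(2H+1)^n}{4H(H+1)}\bigl(1+E_n(H)\bigr),\\
D_n^*(H)&=\kappa_n^*\frac{(2H+1)^n}{2(H+1)}\bigl(1+E_n^*(H)\bigr).
\end{align*}
Then
$$
E_n(H)\ll\frac1{nH^2}+\frac n{2^nH},\qquad E_n^*(H)\ll\frac1{nH}\qquad(n\ge5),
$$
and $E_4(H),E_4^*(H)\ll H^{-1}\log 2H$. Moreover, each of $\kappa_n$ and $\kappa_n^*$ is $12(2+\sqrt3)/(\pi n)+O(n^{-2})$.
\end{theorem}

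The relative errors tend to zero as soon as $n+H\to\infty$. Since $X^n-X^{n-2}$ is degenerate, the counts are never zero, and we obtain the following.

\begin{corollary}\label{cor}
For all $n\ge4$ and $H\ge1$,
$$
D_n(H)\asymp\frac{(2H+1)^{n-2}}n,\qquad D_n^*(H)\asymp\frac{(2H+1)^{n-1}}n.
$$
The proportion of degenerate polynomials, in both the monic and the general case, is
\begin{equation}\label{prop}
\frac{3(2+\sqrt3)}{\pi nH(H+1)}\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr).
\end{equation}
For every $n\ge4$,
$$
\lim_{H\to\infty}\frac{D_n(H)}{H^{n-2}}=2^{n-2}\kappa_n,\qquad
\lim_{H\to\infty}\frac{D_n^*(H)}{H^{n-1}}=2^{n-1}\kappa_n^*.
$$
\end{corollary}

The next theorem shows that none of the three error terms given for $n\ge5$ can be improved. Put
$$
\nu=\frac{6(8\sqrt3-5\sqrt5)}{\pi(2+\sqrt3)}=1.369\ldots.
$$

\begin{theorem}\label{sharp}
For $n\ge5$ and $H\ge1$,
\begin{align}
E_n(H)&=-\frac{66/5+\nu}{4nH(H+1)}+O\Bigl(\frac1{n^2H^2}+\frac n{2^nH}\Bigr),\label{E0}\\
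E_n^*(H)&=-\frac1{2nH}-\frac{6/5+\nu}{4nH(H+1)}+O\Bigl(\frac1{n^2H}\Bigr).\label{E1}
\end{align}
Furthermore, for $n\ge5$ and $E=E_n$ or $E_n^*$,
\begin{equation}\label{omega}
\limsup_{H\to\infty}HE(H)-\liminf_{H\to\infty}HE(H)\gg n2^{-n}.
\end{equation}
\end{theorem}

The case $n=4$ is a real exception: Theorem~\ref{quartic} shows that $HE_4(H)$ is unbounded.

The constant in \eqref{prop} comes from the four divisors $X^2\pm1$ and $X^2\pm X+1$. The main difficulty is to rule out degenerate divisors of large degree when $H$ is small. We do this for general coefficient distributions.

\begin{theorem}\label{rare}
Let $n\ge4$, and let $a_0,\dots,a_n$ be independent random integers in $[-H,H]$ with $a_n\ne0$. Suppose that no $a_j$ with $j<n$ takes any value with probability greater than $1/2$. The probability that $\sum a_jX^j$ has two distinct roots which are not roots of unity, but whose quotient is one, is
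$$
\ll\exp\bigl(-n/(\log nH)^{45}\bigr).
$$
\end{theorem}

We know of no earlier improvement of \eqref{old}. For fixed degree, constants given by series and volumes occur in the counts of reducible polynomials by Chela \cite{Chela} and Dubickas \cite{Du}; see also \cite{DS2} for polynomials with multiplicatively dependent roots. For large degree, Breuillard and Varj\'u \cite[Theorem 2]{BV} showed that the non-cyclotomic part of a random polynomial is, with very high probability, irreducible with a large Galois group. They assume $H\le\exp(n^{1/10})$ and the Riemann hypothesis for Dedekind zeta functions. Under these assumptions, their theorem reduces \eqref{prop} to a computation with cyclotomic divisors. Unconditional results on irreducibility or Galois groups, for certain coefficient distributions, are in \cite{BKK,BKad,Kog}. We do not use any of these results.

The proof of Theorem~\ref{rare} combines a height bound of Amoroso and Zannier \cite{AZ} with an argument of Konyagin \cite{Kon}. It also uses a conditioning step related to the resultant argument in \cite[Section 2]{DS} and to work on common roots of independent polynomials \cite{KZ}.

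Section~\ref{prel} contains auxiliary counting results, and Section~\ref{small} proves Theorem~\ref{rare}. Sections~\ref{noncyc} and~\ref{cyc} evaluate the contributions of non-cyclotomic and cyclotomic divisors. Section~\ref{proofs} completes the proofs for $n\ge5$, and Section~\ref{four} treats $n=4$.

\section{Preliminaries}\label{prel}

We handle the two cases together, with $\de=0$ in the monic case and $\de=1$ in the general case. Put
$$
N=n+\de,\qquad q=2H+1,\qquad Q=\sqrt{q^2-1}.
$$
Let $\cP$ be the set of integer polynomials $f=\sum a_jX^j$ of degree $n$ and height at most $H$, monic if $\de=0$. Thus $|\cP|=(2H)^\de q^n$. Outside Section~\ref{small}, $\PP$ is the uniform probability on $\cP$.

Call $g\in\Z[X]$ \emph{admissible} if it is primitive with positive leading coefficient, and monic if $\de=0$. Let $A(g)$ be the number of $f\in\cP$ divisible by $g$. The lowest $d=\deg g$ coefficients of such an $f$ are determined by the others, so
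\begin{equation}\label{triv}
\PP(g\mid f)\le q^{-d},\qquad A(g)\le q^{N-d}.
\end{equation}

For a non-zero rational function $w$, let $M(w)$ and $\|w\|$ be the geometric and the quadratic mean of $|w|$ on the unit circle. Then $M$ is multiplicative and $M(w)\le\|w\|$. For a polynomial, $M$ is the Mahler measure. In particular,
$$
M(f)\le B:=H\sqrt{n+1}\qquad(f\in\cP).
$$
The sum $\|g\|_1$ of the moduli of the coefficients of $g$ is at most $2^{\deg g}M(g)$. For an algebraic number $\al$, let $M(\al)$ be the measure of its minimal polynomial over $\Z$, and let $\hgt(\al)=(\log M(\al))/\deg\al$ be its Weil height. We also use the inequality $\varphi(k)\ge\sqrt{k/2}$ for Euler's function.

Let $\cG$ be the set of admissible degenerate quadratics. If the roots of $g=aX^2+bX+c$ have quotient $\zeta$, then $b^2/(ac)=2+\zeta+\zeta^{-1}$, which gives \eqref{quad}. For $g\in\cG$ the two roots have equal moduli, so $M(g)=\max(a,|c|)$. Hence $\cG$ has $O(M^\de)$ members of each measure $M$. Those of measure $1$ are $X^2\pm1$ and $X^2\pm X+1$. Distinct members of $\cG$ are coprime, since the roots of a reducible member have the form $\pm r$.

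\begin{lemma}\label{ellipsoid}
Let $w$ be a non-zero rational function, $P$ a polynomial and $R>0$. At most $(2R/M(w)+1)^m$ polynomials $h\in\Z^m$ satisfy $\|w(P+h)\|\le R$.
\end{lemma}

\begin{proof}
For two distinct solutions $h,h'$, the leading coefficient of $h-h'$ has modulus at most $M(h-h')\le2R/M(w)$. So each coefficient of $h$ has at most $2R/M(w)+1$ possible values once the higher ones are chosen.
\end{proof}

Bounds of the next type are due to Dubickas and Konyagin \cite{DK}. We give a short proof of the form we need.

\begin{lemma}\label{measure}
For $s,T\ge1$, there are at most $(2s)^{O(s)}T^{s+\de}$ integer polynomials $P$ of degree $s$, monic if $\de=0$, with $M(P)\le T$.
\end{lemma}

\begin{proof}
Let $|z|=1$. Reflecting roots in the unit circle, we can write $|P(z)|=M(P)\prod_{i=1}^s|z-\ga_i|$ with $|\ga_i|\le1$. Put $r=1-1/(2s)$. Fix a set of $O(s^4)$ points in the disc of radius $r$ about $0$ that comes within $s^{-2}$ of every point of this disc, and let $\ga_i'$ be a point of the set nearest to $r\ga_i$. We have
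$$
|z-r\ga_i|^2-r|z-\ga_i|^2=(1-r)(1-r|\ga_i|^2)\ge0
$$
and $|z-r\ga_i|\le(1+2/s)|z-\ga_i'|$. Hence $|P(z)|\le11T\prod|z-\ga_i'|$. For each of the $(2s)^{O(s)}$ choices of the $\ga_i'$, apply Lemma~\ref{ellipsoid} with $w=1/\prod(X-\ga_i')$, for which $M(w)=1$.
\end{proof}

Call an admissible polynomial \emph{basic} if its roots are simple and are exactly the conjugates of two distinct numbers $\al,\al'$ whose quotient is a root of unity. Every degenerate $f\in\cP$ has a basic divisor. As in \cite[Section 3]{DS}, we put two roots in the same \emph{class} when their quotient is a root of unity. The Galois group permutes the classes of a basic polynomial of degree $d$ transitively. Thus there are $s\le d/2$ classes, all of size $\ell=d/s$.

A basic cubic has a single class, so its roots are $r,r\eta,r\bar\eta$ with $r$ real and $\eta$ a root of unity. Their product $r^3$ is rational. So the cubic either has a factor in $\cG$ or is an irreducible binomial $aX^3+b$.

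The following is a uniform version of an argument in \cite[Section 3]{DS}.

\begin{lemma}\label{basic}
For $T\ge1$, at most $d^{O(d)}T^{s+\de}$ basic polynomials $g$ of degree $d$ have $s$ classes and $M(g)\le T$.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $g$, and let $\be_j$ be the product of the roots in the $j$th class. The polynomial $P=a\prod_j(X-\be_j)$ has rational coefficients. They are integers, because $a$ times any product of distinct roots of $g$ is an algebraic integer. The roots in a class have equal moduli, so $M(P)=M(g)$, and Lemma~\ref{measure} bounds the number of possible $P$.

A class $\{\al\eta_1,\dots,\al\eta_\ell\}$, where $\eta_1=1$, determines $g$. Each $\eta_i$ is a root of unity of degree at most $d^2$, hence of order at most $2d^4$. So there are $d^{O(d)}$ choices for the $\eta_i$. Finally, $P(\al^\ell\eta_1\cdots\eta_\ell)=0$ leaves at most $d$ choices for $\al$.
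\end{proof}

Next we count multiples of polynomials of low degree.

\begin{lemma}\label{lattice}
Let $n\ge4$, let $g$ be admissible, and put $M=M(g)$.
\begin{enumerate}
\item[(i)] If $g\in\cG$, then $v_N(g)\le M^{2-N}$ and
$$A(g)=v_N(g)q^{N-2}+O\bigl(n(q/M+16)^{N-3}\bigr).$$
\item[(ii)] If $g=aX^3+b$ with $b\ne0$, then $A(g)\le(q/M+1)^{N-3}$.
\item[(iii)] If $\deg g=4<n$, then $A(g)\le N^2(q/M+64)^{N-4}$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, $A(g)=0$ when $M>H$.
\end{lemma}

\begin{proof}
Let $m=N-\deg g$, and put $P=X^m$ if $\de=0$ and $P=0$ if $\de=1$. Let $A'$ count the $h\in\Z^m$ with $H(g(P+h))\le H$. By Gauss's lemma, $A(g)$ counts the same $h$, except that those with $h_{m-1}=0$ are excluded when $\de=1$. If $x$ lies in the unit cube centred at $h$, then $|H(g(P+h))-H(gx)|\le\frac32\|g\|_1$. Comparing volumes gives
\begin{equation}\label{sandwich}
v_N(g)\max(0,q-4\|g\|_1)^m\le A'\le v_N(g)(q+4\|g\|_1)^m.
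\end{equation}

In (i) and (ii), $M$ is the modulus of the leading or the constant coefficient of $g$. So it divides a non-zero coefficient of every multiple of $g$ in $\cP$, which gives the last assertion. Also, the highest or the lowest $m$ coefficients of $gx$ form a triangular system in $x$ with diagonal entries $\pm M$. This yields
$$
v_N(g)\le M^{-m},\qquad A'\le(q/M+1)^m,\qquad A'-A(g)\le(q/M+1)^{m-1}.
$$
Together with \eqref{sandwich}, these prove (i) and (ii).

For (iii), note that $\|gx\|\ge M$ for every monic real polynomial $x$. By Gram--Schmidt orthogonalization, the Gram determinant of $g,Xg,\dots,X^{m-1}g$ is at least $M^{2m}$. By the Cauchy--Binet formula, some $m\times m$ minor of the map $x\mapsto gx$ has modulus at least $M^m\binom N4^{-1/2}$. Hence $v_N(g)\le N^2M^{-m}$, and we apply \eqref{sandwich}.
\end{proof}

In particular, for $n\ge4$,
\begin{equation}\label{tail}
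\sum_{g\in\cG,\ M(g)>1}v_N(g)\ll\sum_{M\ge2}M^{2-n}\ll2^{-n}.
\end{equation}
To reach the sharp error term, we must remove the factor $n$ from (i) in one case.

\begin{lemma}\label{two}
Let $\de=0$, $n\ge5$ and $H\ge n^2$. If $g\in\cG$ and $M(g)=2$, then $A(g)=v_n(g)q^{n-2}+O((q/2)^{n-3})$.
\end{lemma}

\begin{proof}
Here $g=X^2+bX+c$ with $|b|\le|c|=2$. Put $m=n-2$. The coefficients of $gh$, for $h\in\Z^m$, are
$$
\lambda_j(h)=ch_j+bh_{j-1}+h_{j-2}\qquad(0\le j\le m+1),
$$
where $h_i=0$ unless $0\le i<m$. Let $\Delta(h)$ be the volume of the part of the unit cube centred at $h$ on which $H(gx)\le q/2$, reduced by $1$ if $g(X^m+h)\in\cP$. We must bound $\sum_h\Delta(h)$. If $\Delta(h)\ne0$, then $|H(gh)-H|\le4$.

Call an index $j$ \emph{critical} if $|\lambda_j(h)|\ge H-10$. Call $h$ \emph{bad} if $H(gh)\le H+4$ and there are either two critical indices or a critical index in $\{0,1,m,m+1\}$. To count bad $h$, choose $h_0,h_1,\dots$ in turn. Each has at most $H+5$ values. A critical index $j<m$ leaves $O(1)$ values for $h_j$, and a critical index $j\ge m$ leaves $O(1)$ values for $h_{m-1}$ or $h_{m-2}$. So the number of bad $h$ is
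$$
\ll(H+5)^{m-1}+m^2(H+5)^{m-2}\ll(q/2)^{m-1}.
$$

Suppose that $\Delta(h)\ne0$ and $h$ is not bad. Then $h$ has a single critical index $j$, and $2\le j<m$. Write $\lambda_j(h)=\pm(q/2+t)$ with $t\in\frac12+\Z$. Only the $j$th constraint matters on the cube, so $\Delta(h)=F(-t)-\mathbf 1_{t<0}$, where $F$ is the distribution function of $\lambda_j$ on the unit cube centred at $0$. By symmetry, this is an odd function of $t$, and it vanishes for $|t|\ge5/2$. The move $h\mapsto h'=h\mp2tX^{j-2}$ replaces $t$ by $-t$ and changes every other $\lambda_i$ by at most $6$. Thus only the $j$th constraint matters for $h'$ too, $\Delta(h')=-\Delta(h)$, and the same rule takes $h'$ back to $h$. After these disjoint pairs cancel, only bad $h$ remain.
\end{proof}

Finally, we quote the theorem of Amoroso and Zannier \cite[Theorem 1.1]{AZ}, with base field $\Q$ and in a slightly weakened form.

\begin{lemma}\label{AZ}
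Let $L/\Q$ be an abelian extension, and let $\al\ne0$ be an algebraic number which is not a root of unity. If $D=[L(\al):L]$, then $\hgt(\al)\gg D^{-1}(\log2D)^{-13}$.
\end{lemma}

\section{Proof of Theorem~\ref{rare}}\label{small}

Let $f=\sum a_jX^j$ be as in Theorem~\ref{rare}, and put $\cL=\log nH$. We first show that a quotient of large order forces a rotational symmetry.

\begin{lemma}\label{order}
Let $\al\ne0$ and $\zeta\al$ be roots of $f$, where $\zeta$ is a root of unity of order $k\ge2$ and $\al$ is not a root of unity. Then either $k\ll\cL^{29}$, or there is a prime $p\le n$ such that $f(\xi\al)=0$ whenever $\xi^p=1$.
\end{lemma}

\begin{proof}
Let $L$ be the maximal abelian extension of $\Q$, and put $K=\Q(\al^k)$. Suppose first that $\al\notin KL$. Some automorphism $\sigma$ of $\overline\Q$ fixing $KL$ then sends $\al$ to $\eta\al$, where $\eta^k=1$ and $\eta\ne1$. As $\sigma$ fixes $\eta$, all the numbers $\sigma^j\al=\eta^j\al$ are roots of $f$. Any prime dividing the order of $\eta$ has the required property.

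Now suppose that $\al\in KL$. The fields $K_1=\Q(\al)$ and $K_2=\Q(\zeta\al)$ lie between $K$ and $KL$. Intersection with $L$ is an inclusion-preserving bijection from the intermediate fields of $KL/K$ to those of $L/(K\cap L)$, with inverse $F\mapsto KF$. So it respects composita. With $F_i=K_i\cap L$, we get
$$
\zeta\in K_1K_2\cap L=F_1F_2.
$$
Since $[K_1:F_1]=[L(\al):L]\le n$, Lemma~\ref{AZ} gives
$$
\cL\gg\log M(\al)=[F_1:\Q]\,[L(\al):L]\hgt(\al)\gg[F_1:\Q]\,\cL^{-13}.
$$
The same holds for $F_2$. Hence $\varphi(k)\ll\cL^{28}$, and so $k\ll\cL^{29}$.
\end{proof}

The next lemma follows Konyagin \cite{Kon}; the count of exceptional primes goes back to Dobrowolski \cite{Dob}.

\begin{lemma}\label{anti}
Let $\ga\ne0$ be algebraic of degree at most $n$ and not a root of unity. Let $b_0,\dots,b_{r-1}$ be $r$ distinct variables among $a_0,\dots,a_{n-1}$. Then, for every $z\in\C$,
$$
\PP\Bigl(\sum_{i<r}b_i\ga^i=z\Bigr)\le\exp(-cr/\cL^{14}),
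$$
where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Call a prime $p$ exceptional if $\Q(\ga^p)\ne\Q(\ga)$. If $p$ is exceptional and $p\nmid a$, then $\Q(\ga^{ap})\ne\Q(\ga^a)$, for otherwise $\Q(\ga^p)$ would contain $\ga^a$, and hence $\ga$. So raising $\ga$ successively to distinct exceptional primes at least halves its degree each time. There are therefore at most $\log n/\log2$ exceptional primes.

Lemma~\ref{AZ} with $L=\Q$ gives $\log M(\ga)\gg\cL^{-13}$. By Chebyshev's estimates, there is a non-exceptional prime $p\ll\cL^{14}$ with $M(\ga^p)=M(\ga)^p>2B$. No non-zero integer polynomial of degree at most $n$ and height at most $2H$ vanishes at $\ga^p$. So, given the $b_i$ with $p\nmid i$, the equation determines the remaining $\lceil r/p\rceil$ variables. Its probability is at most $2^{-r/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rare}]
We bound the probability of each alternative in Lemma~\ref{order}. First fix $\zeta$ of order $k$, with $2\le k\ll\cL^{29}$. The number $\al$ is a root of
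$$
f(\zeta X)-\zeta^{n-1}f(X).
$$
This polynomial has degree exactly $n$, and it does not involve the $\lceil n/k\rceil$ coefficients $a_j$ with $j\equiv n-1\pmod k$. Condition on all the other coefficients. There are then at most $n$ candidates for $\al$. For each candidate that is non-zero, of degree at most $n$ and not a root of unity, Lemma~\ref{anti} with $\ga=\al^k$ gives $\PP(f(\al)=0)\le\exp(-cn/(k\cL^{14}))$.

Next fix a prime $p\le n$, and write $f=\sum_{r<p}X^rf_r(X^p)$. In the second alternative, every $f_r$ vanishes at $\al^p$. Condition on the $f_r$ with $r\equiv n\pmod p$. It is non-zero, so there are at most $n$ candidates for $\al^p$. The other $f_r$ are independent and have at least $n/2$ coefficients in total. By Lemma~\ref{anti}, they all vanish at a given candidate with probability at most $\exp(-cn/(2\cL^{14}))$.

Summing over $\zeta$ and $p$, we bound the probability by
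$$
\exp\bigl(O(\cL)-c'n/\cL^{43}\bigr)
$$
with $c'>0$ absolute. This suffices when $n>\cL^{45}$ and $n$ is large. In the other cases the theorem is trivial.
\end{proof}

\section{The contribution of non-cyclotomic divisors}\label{noncyc}

Let $\Phi_k$ be the $k$th cyclotomic polynomial. Let $\cC$ be the event that $f\in\cP$ is divisible by $X^2-1$ or by some $\Phi_k$ with $k\ge3$; equivalently, that $f$ vanishes at two distinct roots of unity. Put
$$
\eps=n^{-3}q^{\de-4}+2^{-n}q^{-3}.
$$

\begin{proposition}\label{Pnon}
For $n\ge5$ and $H\ge1$,
$$
\PP(f\text{ is degenerate})=\PP(\cC)+Q^{-2}\sum_{g\in\cG,\ M(g)>1}v_N(g)+O(\eps).
$$
\end{proposition}

\begin{proof}
Let $C_0\ge2$ be an absolute constant, chosen below. If $H\le n^{C_0}$, the result follows from Theorem~\ref{rare} and \eqref{tail}. Assume that $H>n^{C_0}$.

Let $\cB_3$ be the set of admissible irreducible cubics $aX^3+b$. For $d\ge4$, let $\cB_d$ consist of the following polynomials of degree $d$ and measure greater than $1$: the basic ones, and the products $gg'$ with $g\in\cG$ and $g'\in\cG\cup\{\Phi_k:k\ge3\}$. There are $O(T^{1+\de}\log2T)$ products of two members of $\cG$ with measure at most $T$. So Lemma~\ref{basic} gives
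\begin{equation}\label{Bd}
|\{g\in\cB_d:M(g)\le T\}|\le d^{O(d)}T^{\lfloor d/2\rfloor+\de}.
\end{equation}

Let $Z(f)$ be the number of divisors $g\in\cG$ of $f$ with $M(g)>1$, increased by $1$ if $f\in\cC$. If $Z(f)\ge1$, then $f$ is degenerate and has at least $Z(f)-1$ divisors in $\bigcup\cB_d$. If $Z(f)=0$ and $f$ is degenerate, it has at least one such divisor. Hence the number of degenerate $f\in\cP$ is
\begin{equation}\label{decomp}
|\cC|+\sum_{g\in\cG,\ M(g)>1}A(g)+O\Bigl(\sum_{d=3}^nS_d\Bigr),\qquad S_d=\sum_{g\in\cB_d}A(g).
\end{equation}

\emph{Degrees $2$ and $3$.} For $M_0\in\{2,3\}$,
\begin{align*}
\sum_{M_0\le M\le H}M^\de\Bigl(\frac qM+16\Bigr)^{N-3}
&\le\Bigl(\frac q{M_0}+16\Bigr)^{n-5}\sum_{M\ge1}M^\de\Bigl(\frac{9q}M\Bigr)^{2+\de}\\
&\ll M_0^{-n}q^{N-3}.
\end{align*}
Also $\sum_{M>H}M^\de(q/M)^{N-2}\ll2^nq^{1+\de}\ll3^{-n}q^{N-3}$. Lemma~\ref{lattice}(ii) now gives $S_3\ll2^{-n}q^{N-3}$. Lemma~\ref{lattice}(i), with Lemma~\ref{two} in its place when $\de=0$ and $M=2$, gives
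\begin{equation}\label{quadsum}
\sum_{g\in\cG,\ M(g)>1}A(g)=q^{N-2}\sum_{g\in\cG,\ M(g)>1}v_N(g)+O(n^\de2^{-n}q^{N-3}).
\end{equation}

\emph{Degrees $d\ge4$.} Put $m=N-d$ and $e=\lfloor d/2\rfloor+\de$. We may assume that $M(g)\le B$. Then \eqref{triv} and Lemma~\ref{ellipsoid} give $A(g)\le\min(q,3B/M(g))^m$. By \eqref{Bd},
\begin{equation}\label{dyadic}
S_d\le d^{O(d)}\sum_TT^e\min(q,3B/T)^m,
\end{equation}
where $T$ runs over the powers of $2$ in $[1,B]$. If $5\le n\le8$, then $e\le N-3$ and $m\le N-4$, so
$$
S_d\ll\sum_TT^{N-3}(B/T)^{N-4}\ll q^{N-3}\ll\eps q^N.
$$

Let $n\ge9$. Each term of the sum in \eqref{dyadic} is at most $(3B)^eq^{\max(m-e,0)}$. For $5\le d\le n$,
$$
N-\max(e,m)=\min(n-\lfloor d/2\rfloor,d)\ge\max(5,d/2)\ge\frac92+\frac d{20}.
$$
Hence, for an absolute constant $C_1>0$ not depending on $C_0$,
$$
\sum_{d\ge5}S_d\ll q^{N-9/2}\log q\sum_{d\ge5}\bigl(n^{C_1}q^{-1/20}\bigr)^d.
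$$
With $C_0=20(C_1+1)$, this is $O(n^{-5}q^{N-4})$.

It remains to bound $S_4$ for $n\ge9$. By \eqref{Bd}, the series $\sum_{g\in\cB_4}M(g)^{-4}$ converges, and there is an absolute constant $\mu>1$ with $M(g)\ge\mu$ on $\cB_4$. Lemma~\ref{lattice}(iii) gives
$$
S_4\ll N^2\Bigl(\frac q\mu+64\Bigr)^{N-8}\sum_{g\in\cB_4}\Bigl(\frac B{M(g)}\Bigr)^4\ll n^4\mu^{-n}q^{N-4}.
$$

Thus $\sum_{d\ge3}S_d\ll\eps q^N$ in all cases. Insert \eqref{quadsum} in \eqref{decomp} and divide by $|\cP|$. Since $q^{N-2}/|\cP|=Q^{-2}+O(q^{-3})$, the proposition follows from \eqref{tail}.
\end{proof}

\section{The contribution of cyclotomic divisors}\label{cyc}

Write $\sinc x=(\sin x)/x$. We compare the characteristic functions
$$
\phi(t)=\frac{\sinc(qt/2)}{\sinc(t/2)},\qquad\chi(t)=\sinc(Qt/2),\qquad\ga(t)=e^{-Q^2t^2/24}.
$$
The first is that of each $a_j$ with $j<n$. The other two belong to the continuous uniform law and the normal law with the same variance.

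For $|x|<2\pi$ we have $\log\sinc(x/2)=-\sum_{r\ge1}c_rx^{2r}$, where $0<c_r\ll(2\pi)^{-2r}$, $c_1=1/24$ and $c_2=1/2880$. Hence $|\phi(t)|\le\ga(t)$ for $|t|\le2\pi/q$. Also $|\phi(t)|\le\pi/(q|t|)$ for $0<|t|\le\pi$. Treating $\chi$ similarly, we find that
\begin{equation}\label{major}
|\phi(t)|,\ |\chi(t)|,\ \ga(t)\le(1+Q^2t^2/20)^{-1/2},
\end{equation}
for $|t|\le\pi$ in the case of $\phi$, and for all real $t$ otherwise.

Moreover, for all real $t$,
\begin{equation}\label{compare}
\begin{gathered}
\chi(t)-\ga(t)\ll Q^4t^4,\qquad\phi(t)-\chi(t)\ll Q^2t^4,\\
\phi(t)-\chi(t)=-Q^2t^4/1440+O(Q^4t^6).
\end{gathered}
\end{equation}
For $|t|\le1/Q$ these follow from the series, because $q^4-1-Q^4=2Q^2$ and $0\le q^{2r}-1-Q^{2r}\le rq^{2r-2}$. For $|t|\ge1/Q$ the first is trivial, and the others follow from
$$
\phi(t)-\sinc(qt/2)\ll t^2,\qquad\sinc(qt/2)-\chi(t)\ll\log(q/Q)\ll Q^{-2}.
$$

Put
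$$
u=\frac6{\pi nQ^2},\qquad
\rho=\frac6{5nQ^2}+\begin{cases}12/(nQ^2)&\text{if }\de=0,\\ 1/(2nH)&\text{if }\de=1.\end{cases}
$$

\begin{lemma}\label{local}
Let $g\in\Z[X]$ be a monic divisor of $X^{120}-1$ of degree $d\in\{2,4\}$. Let $H\ge1$, and let $n$ exceed a suitable absolute constant. Then each of $\PP(g\mid f)$ and $v_N(g)Q^{-d}$ is
$$
|\disc g|^{1/2}u^{d/2}\bigl(1+O(1/n)\bigr).
$$
If $d=2$, then
$$
\PP(g\mid f)=v_N(g)Q^{-2}-|\disc g|^{1/2}u\rho+O(n^{-3}q^{\de-4}).
$$
\end{lemma}

\begin{proof}
Let $w_j\in\Z^d$ be the coefficient vector of $X^j\bmod g$. This sequence has period $120$ and begins with the standard basis, and $g\mid f$ if and only if $\sum a_jw_j=0$. Put $t_j=\langle w_j,\theta\rangle$. Fourier inversion gives
\begin{align}
\PP(g\mid f)&=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\psi(t_n)\prod_{j<n}\phi(t_j)\,d\theta,\label{F1}\\
v_N(g)Q^{-d}&=(2\pi)^{-d}\int_{\R^d}\prod_{j<N}\chi(t_j)\,d\theta,\label{F2}
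\end{align}
where $\psi=\cos$ if $\de=0$, and $\psi=\phi-(1-\phi)/(2H)$ if $\de=1$. To see \eqref{F2}, note that division with remainder by $g$ preserves volume. So $v_N(g)$ is the density at $0$ of $\sum_{j<N}U_jw_j$, where the $U_j$ are independent and uniform on $[-1/2,1/2]$.

Let $\Sigma=\frac1{120}\sum_{j<120}w_jw_j^{T}$, and let $V$ be the Vandermonde matrix of the roots $\zeta_i$ of $g$. Since $Vw_j=(\zeta_i^j)_i$, we have $V\Sigma\overline V^{T}=I$. Therefore
\begin{equation}\label{cov}
\det\Sigma=|\disc g|^{-1},\qquad w_j^{T}\Sigma^{-1}w_j=d.
\end{equation}
Substitute $\theta=y/(Q\sqrt n)$, and put $\tau_j=\langle w_j,y\rangle$ and $G(y)=\exp(-y^{T}\Sigma y/24)$. Then
\begin{equation}\label{gauss}
(2\pi Q\sqrt n)^{-d}\int_{\R^d}G(y)\,dy=|\disc g|^{1/2}u^{d/2}.
\end{equation}

Write $O^*(x)$ for a function that is $O_R(x(1+|y|)^{-R})$ for each fixed $R$, provided that $n$ is large in terms of $R$. In the final integration we only need $R=5$. Consider a product having one factor $\phi(t_j)$, $\chi(t_j)$ or $\ga(t_j)$ for each $j<n$, with at most two omissions. If $\phi$ occurs, restrict $\theta$ to $[-\pi,\pi]^d$. Apply \eqref{major} to the factors for which $w_j$ is a standard basis vector. The modulus of the product is then at most
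$$
\prod_{i=1}^d\Bigl(1+\frac{y_i^2}{20n}\Bigr)^{-(\lfloor n/120\rfloor-2)/2}=O^*(1).
$$
Replacing $\chi$ by $\ga$ one factor at a time, and using \eqref{compare} and $\sum_{j<n}w_jw_j^{T}=n\Sigma+O(1)$, we obtain
\begin{equation}\label{chiG}
\prod_{j<n}\chi(t_j)=G(y)+O^*(1/n).
\end{equation}
The same holds with one factor removed or added. Similarly, telescoping twice gives
$$
\prod_{j<n}\phi(t_j)-\prod_{j<n}\chi(t_j)=\sum_{j<n}(\phi-\chi)(t_j)\prod_{i<n,\,i\ne j}\chi(t_i)+O^*(n^{-2}Q^{-4}).
$$
By \eqref{compare} and \eqref{chiG}, the right side is
$$
-\frac{G(y)}{1440n^2Q^2}\sum_{j<n}\tau_j^4+O^*(n^{-2}Q^{-2}).
$$
For the leading coefficient, Taylor's formula and \eqref{compare} give
$$
\psi(t_n)=\chi(t_n)^\de-b\tau_n^2+O(|y|^4n^{-2}Q^{\de-2}),
$$
where $b=1/(2nQ^2)$ if $\de=0$ and $b=1/(48nH)$ if $\de=1$. So the integrand in \eqref{F1} minus that in \eqref{F2} equals
\begin{equation}\label{diff}
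-G(y)\Bigl(b\tau_n^2+\frac1{1440n^2Q^2}\sum_{j<n}\tau_j^4\Bigr)+O^*(n^{-2}Q^{\de-2}).
\end{equation}
This remains true outside $[-\pi,\pi]^d$ if the first integrand is extended by zero, because $|y|\ge Q\sqrt n$ there.

Integrating \eqref{chiG} and \eqref{diff} and using \eqref{gauss} proves the first assertion. Let $d=2$. Under the normal law with density proportional to $G$, each $\tau_j$ has variance $24$ by \eqref{cov}, and hence fourth moment $1728$. The bracket in \eqref{diff} therefore has mean $24b+6/(5nQ^2)=\rho$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{Pcyc}
For $n\ge5$ and $H\ge1$,
$$
\PP(\cC)=Q^{-2}\sum_{g\in\cG,\ M(g)=1}v_N(g)-(4+2\sqrt3)u\rho-(16\sqrt3-10\sqrt5)u^2+O(\eps).
$$
\end{proposition}

\begin{proof}
For bounded $n$ we have $\eps\asymp q^{-3}$, and the claim follows from Lemma~\ref{lattice}(i) and \eqref{triv}. Let $n$ be large.

We first discard divisors of degree at least $6$, by a standard argument (compare \cite{Kon,PSZ}). By \eqref{major} and Fourier inversion, a sum of $r$ of the variables $a_0,\dots,a_{n-1}$ takes any given value with probability $O(1/(q\sqrt r))$. Suppose that $g\mid X^k-1$ with $k\le n$. The $k$ coefficients of $f\bmod(X^k-1)$ are independent, and if $g\mid f$, the lowest $\deg g$ of them are determined by the rest. Hence
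\begin{equation}\label{conc}
\PP(g\mid f)\ll_r q^{-r}(k/n)^{r/2}\qquad(1\le r\le\deg g).
\end{equation}
Apply this to $\Phi_k$, with $r=6$ if $6\le\varphi(k)<16$, and with $r=16$ if $\varphi(k)\ge16$ and $k\le\sqrt n$. For the remaining $k$ with $\varphi(k)\ge6$, use the bound $q^{-6}3^{6-\sqrt{k/2}}$ from \eqref{triv}. We obtain
$$
\sum_{\varphi(k)\ge6}\PP(\Phi_k\mid f)\ll q^{-6}n^{-3}.
$$

We are left with eight pairwise coprime divisors of $X^{120}-1$:
$$
X^2\pm1,\quad X^2\pm X+1,\quad\Phi_5,\ \Phi_{10},\ \Phi_8,\ \Phi_{12}.
$$
Apply inclusion--exclusion. By \eqref{conc}, products of degree at least $6$ contribute $O(q^{-6}n^{-3})$. The other terms are given by Lemma~\ref{local}, with the following data.
$$
\begin{array}{l|l|l}
 &|\disc g|&\sum|\disc g|^{1/2}\\ \hline
\text{quadratics}&4,4,3,3&4+2\sqrt3\\
\text{quartics}&125,125,256,144&28+10\sqrt5\\
\text{pairs of quadratics}&256,108,108,12,12,144&28+16\sqrt3
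\end{array}
$$
The last row enters with a minus sign, and the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{sharp} for $n\ge5$}\label{proofs}

Let $D$, $E$ and $\kappa$ stand for $D_n$, $E_n$ and $\kappa_n$ if $\de=0$, and for the starred quantities if $\de=1$. Lemma~\ref{local} and \eqref{tail} give
$$
\kappa Q^{-2}=(4+2\sqrt3)u\bigl(1+O(1/n)\bigr).
$$
This is the formula for $\kappa$ in Theorem~\ref{main}. As $\kappa>0$, it also shows that $\kappa\asymp1/n$. Propositions~\ref{Pnon} and~\ref{Pcyc} give
$$
\frac{\kappa}{Q^2}E(H)=\frac{D(H)}{|\cP|}-\frac\kappa{Q^2}=-(4+2\sqrt3)u\Bigl(\rho+\frac\nu{nQ^2}\Bigr)+O(\eps).
$$
Dividing by $\kappa Q^{-2}$ proves \eqref{E0} and \eqref{E1}, and hence Theorem~\ref{main} for $n\ge5$.

To prove \eqref{omega}, fix $n\ge5$, put $m=N-2$, and let $H\to\infty$. Since $HE(H)$ is bounded, the number of degenerate polynomials of height exactly $H$ is
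\begin{equation}\label{jump}
2^m\kappa\bigl(m+HE(H)-(H-1)E(H-1)+o(1)\bigr)H^{m-1}.
\end{equation}
We bound this number from below as $H$ runs through the factorials.

Fix $g\in\cG$, and let $\Omega=\{x\in\R^m:H(gx)\le1\}$. Each facet $F$ of $\Omega$ lies in a hyperplane $\lambda_F(x)=1$, where $\lambda_F$ is an integer linear form. Let $c_F$ be the greatest common divisor of its coefficients, and let $\omega_F$ be the area of $F$ divided by the Euclidean norm of $\lambda_F$. Splitting $\Omega$ into pyramids gives
$$
\sum_F\omega_F=m\vol\Omega=m2^mv_N(g).
$$

Write the multiples of $g$ as $g(P+h)$, as in the proof of Lemma~\ref{lattice}. The height constraints with linear part $\lambda_F$ combine into one inequality $\lambda_F(h)\le H-b_F$, with $b_F$ a fixed integer. If $b_F\ne0$, then $\de=0$ and $\pm\lambda_F(h)$ is the coefficient of $X^{n-1}$ or $X^{n-2}$ in $gh$, so that $c_F=1$. Thus $c_F\mid H-b_F$ for all large factorials $H$. There are then $(c_F\omega_F+o(1))H^{m-1}$ integer points with equality in this constraint and strict inequality in those with a different linear part. They give polynomials of height exactly $H$, and different facets give different points. For $\de=1$, discarding the points with $h_{m-1}=0$ costs only $o(H^{m-1})$.

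So $g$ has at least $(m2^mv_N(g)+o(1))H^{m-1}$ multiples in $\cP$ of height exactly $H$. For $g=X^2+2$ there are more. The inequalities $|2x_j+x_{j-2}|\le1$ for $0\le j<m$ imply that all $|x_j|\le1$. Hence they define $\Omega$, which is a parallelepiped of volume $1$, and every $\omega_F$ equals $1/2$. The two facets $\pm2x_0=1$ have $c_F=2$, which gives an extra $H^{m-1}$.

By \eqref{triv}, two distinct members of $\cG$ have at most $q^{m-2}$ common multiples in $\cP$. Summing over larger and larger finite subsets of $\cG$, we see that \eqref{jump} is at least $(m2^m\kappa+1+o(1))H^{m-1}$. Therefore, along the factorials,
$$
HE(H)-(H-1)E(H-1)\ge\frac1{2^m\kappa}+o(1).
$$
Since $\kappa\asymp1/n$, this proves \eqref{omega}.\qed

\section{Formulas for quartic polynomials}\label{four}

Let $n=4$. We first show that
\begin{equation}\label{noneven}
|\{g\text{ a basic quartic, not even}:M(g)\le T\}|\ll T^{1+\de}.
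\end{equation}
For quartics with one class this is Lemma~\ref{basic}. Otherwise there are two classes. If $\{\al,\zeta\al\}$ is one of them, then $\zeta\ne-1$, since $g$ is not even. The sum $t=(1+\zeta)\al$ has degree at most $2$, and it is an algebraic integer if $\de=0$. As $\hgt(t)\le\hgt(\al)+\log2$ and $\log M(g)=4\hgt(\al)$, we have $M(t)\le4\sqrt T$. So there are $O(T^{1+\de/2})$ choices for $t$. There are $O(1)$ choices for $\zeta$, and the pair $(t,\zeta)$ determines $g$. This proves \eqref{noneven}.

\begin{proof}[Proof of Theorem~\ref{main} for $n=4$]
Put $R=H^{1+\de}\log2H$. By \eqref{noneven}, there are $O(T^{1+\de}\log2T)$ quartics of measure at most $T$ that are either basic and not even, or products of two members of $\cG$. Their constant multiples in $\cP$ number $O(R)$; for $\de=1$, this follows by taking $T=B/|c|$ and summing over the multipliers $c$. By Lemma~\ref{lattice}, $O(R)$ members of $\cP$ have an irreducible divisor $aX^3+b$, and
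$$
\sum_{g\in\cG}A(g)=q^{2+\de}\sum_{g\in\cG}v_N(g)+O(R).
$$
A polynomial counted more than once in this sum is counted twice, and is a constant multiple of a product of two members of $\cG$.

All remaining degenerate $f$ are even. There are $q^{2+\de}+O(R)$ even $f\in\cP$ with $f(0)\ne0$, all degenerate, and $O(R)$ with $f(0)=0$. Suppose that one of the former has a divisor $g\in\cG$. If $g$ is even, so is $f/g$. If not, $f/g$ is a constant multiple of $g(-X)$. Either way, $f$ is a constant multiple of a product of two members of $\cG$. So the number of degenerate $f\in\cP$ is $(1+\sum_{g\in\cG}v_N(g))q^{2+\de}+O(R)$, as required.
\end{proof}

In the monic case, both the constant and the error can be made explicit. Let $\sigma(k)$ be the sum of the divisors of $k$.

\begin{theorem}\label{quartic}
For $H\ge1$,
$$
D_4(H)=\Bigl(\frac{173}{108}+\frac{4\pi^2}3+\frac{49\pi^4}{405}\Bigr)H^2+16\Bigl(\sum_{k\le H}\sigma(k)-\frac{\pi^2H^2}{12}\Bigr)+O(H).
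$$
\end{theorem}

\begin{proof}
The members of $\cG$ that are not even are
$$
g_{k,a}=X^2+kaX+ka^2\qquad(k\in\{1,2,3\},\ a\in\Z\setminus\{0\}).
$$
Only $O(\sum_{a\ge1}H/a^2)=O(H)$ members of $\cP$ are products of some $g_{k,a}$ with a member of $\cG$. By this and \eqref{noneven}, the following four families cover the degenerate monic quartics, with $O(H)$ omissions and repetitions.

(a) The even quartics. They contribute $4H^2+O(H)$.

(b) The products $(X^3+a)(X+b)$ with $a$ not a cube. They contribute $4H\log H+O(H)$.

(c) The products $(X^2+b)(X^2+cX+d)$ with $bc\ne0$. The conditions are $|bc|,|bd|,|b+d|\le H$, and dropping the last one adds $O(H)$ triples. With $r_b=\lfloor H/b\rfloor$, the contribution is
$$
2\sum_{b=1}^H2r_b(2r_b+1)+O(H)=16\sum_{k\le H}\sigma(k)-4H\log H+O(H),
$$
because $\sum_br_b(r_b+1)=2\sum_{k\le H}\sigma(k)$.

(d) The multiples of the $g_{k,a}$. By Lemma~\ref{lattice}(i), they contribute $4H^2\sum v_4(g_{k,a})+O(H)$. To compute $v_4(g_{k,a})$, use as coordinates the coefficients $y,z$ of $1,X$ in $g_{k,a}x$. The Jacobian factor is $k^{-2}a^{-4}$, and the other two coefficients are
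$$
\frac za-\frac{(k-1)y}{ka^2},\qquad\frac z{ka^2}-\frac y{ka^3}.
$$
On the square $|y|,|z|\le1/2$, both have modulus at most $1/2$ if $|a|\ge2$. For $|a|=1$, this holds on a region of area $3/4$, $7/8$, $5/6$ for $k=1,2,3$, respectively. Hence
$$
\sum_{k,a}v_4(g_{k,a})=2\Bigl(\frac{49}{36}\cdot\frac{\pi^4}{90}-\frac14-\frac1{32}-\frac1{54}\Bigr)=\frac{49\pi^4}{1620}-\frac{259}{432}.
$$

Adding the four contributions proves the theorem.
\end{proof}

Walfisz \cite{Wal} proved that $\sum_{k\le H}\sigma(k)-\pi^2H^2/12\ll H(\log2H)^{2/3}$. This difference is not $o(H\log\log H)$, since $\sigma(k)\gg k\log\log k$ for infinitely many $k$. Consequently, $HE_4(H)$ is $O((\log2H)^{2/3})$ but not $o(\log\log H)$.

\begin{thebibliography}{99}

\bibitem{AZ} F. Amoroso and U. Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

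\bibitem{BKad} L. Bary-Soroker and B. Kadets, \emph{Generic Manin--Mumford}, preprint, 2026, arXiv:2609.09354.

\bibitem{BKK} L. Bary-Soroker, D. Koukoulopoulos and G. Kozma, \emph{Irreducibility of random polynomials: general measures}, Invent. Math. \textbf{233} (2023), 1041--1120.

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. \textbf{223} (2019), 195--249.

\bibitem{Chela} R. Chela, \emph{Reducible polynomials}, J. London Math. Soc. \textbf{38} (1963), 183--188.

\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{Du} A. Dubickas, \emph{On the number of reducible polynomials of bounded naive height}, Manuscripta Math. \textbf{144} (2014), 439--456.

\bibitem{DK} A. Dubickas and S. V. Konyagin, \emph{On the number of polynomials of bounded measure}, Acta Arith. \textbf{86} (1998), 325--342.

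\bibitem{DS} A. Dubickas and M. Sha, \emph{Counting degenerate polynomials of fixed degree and bounded height}, Monatsh. Math. \textbf{177} (2015), 517--537; arXiv:1402.5430.

\bibitem{DS2} A. Dubickas and M. Sha, \emph{On the number of integer polynomials with multiplicatively dependent roots}, Acta Math. Hungar. \textbf{154} (2018), 402--428.

\bibitem{Kog} C. Kogler, \emph{The Odlyzko--Poonen conjecture on irreducibility of random polynomials}, preprint, 2026, arXiv:2609.26771.

\bibitem{Kon} S. V. Konyagin, \emph{On the number of irreducible polynomials with $0,1$ coefficients}, Acta Arith. \textbf{88} (1999), 333--350.

\bibitem{KZ} G. Kozma and O. Zeitouni, \emph{On common roots of random Bernoulli polynomials}, Int. Math. Res. Not. IMRN (2013), 4334--4347.

\bibitem{PSZ} R. Peled, A. Sen and O. Zeitouni, \emph{Double roots of random Littlewood polynomials}, Israel J. Math. \textbf{213} (2016), 55--77.

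\bibitem{Wal} A. Walfisz, \emph{Weylsche Exponentialsummen in der neueren Zahlentheorie}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1963.

\end{thebibliography}

\end{document}
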